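\documentclass[10pt,reqno]{amsart}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{hyperref}
\newcommand{\values}{\mathcal{X}}
\newcommand{\gambles}{\mathcal{L}}
\newcommand{\domain}{\mathcal{K}}
\newcommand{\transfos}{\mathcal{T}}
\newcommand{\permuts}{\mathcal{P}}
\newcommand{\orbits}{\mathcal{O}}
\newcommand{\lpr}{{\underline{P}}}
\newcommand{\alpr}{{\underline{Q}}}
\newcommand{\blpr}{{\underline{R}}}
\newcommand{\lnex}{{\underline{E}}}
\newcommand{\iden}{\operatorname{id}}
\newcommand{\set}[2]{\left\{#1\colon#2\right\}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Weak and strong invariance as opposite inequalities}
\author{Claude}
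\date{Autonomous unpublished manuscript}

\begin{abstract}
  De Cooman and Miranda showed that if the convex mixtures of a monoid of transformations form a directed set, then every weakly invariant coherent lower prevision is dominated by a smallest strongly invariant one, which is a limit along these mixtures.
  \par
  We give a short and self-contained proof of their theorem. Weak invariance says that mixing never lowers the price of a gamble, and strong invariance says that mixing never raises it. The second fact follows from the identity $(1+T)(1-T)=1-T^2$, and it yields both the invariance and the minimality of the limit. The proof needs no Ces\`aro means, no linear previsions and no compactness.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This note is about turning a symmetrical belief model into a model of symmetry. For coherent lower previsions, \citet{cooman2007} call the first property \emph{weak} and the second \emph{strong} invariance. Their central existence result, Theorem~13,\footnote{Results are numbered as in the arXiv version of their paper.} gives a condition under which the passage from one to the other is always possible, and identifies the most conservative way of making it. Our aim is to prove that theorem more simply, with the same hypotheses and all of its conclusions.
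\par
The idea can be seen in a single toss of a coin. Take a ticket that pays one euro on heads, and its mirror image, which pays one euro on tails. Half of each pays fifty cents whatever happens. A subject who knows nothing about the coin may offer nothing for either ticket, and yet she will pay up to fifty cents for the mixture. A subject who believes the coin to be symmetrical will already pay up to fifty cents for either ticket, so to her mixing adds no value.
\par
This last property characterises strong invariance for every monoid of transformations. It then becomes clear what to do with a model that lacks it: raise the price of each gamble to the supremum of the prices of its mixtures. No less will suffice. And no more is needed, because a mixture of mixtures is again a mixture.
\par
Section~\ref{sec:preliminaries} contains the definitions. In Section~\ref{sec:invariance} we prove the characterisation and the theorem, and compare the argument with earlier ones. In Section~\ref{sec:consequences} we derive three further results of de Cooman and Miranda, including their representation theorem for finite spaces.
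\par
Several debts should be recorded. The supremum over mixtures goes back to \citet{agnew1938} and \citet{day1942}, and convergence along mixtures to \citet{alaoglu1940}. \citet[Section~3.5]{walley1991} brought the construction to lower previsions. Indifference to mixing is also a known way of expressing symmetry in decision theory: \citet{epstein2010} use it for permutations, and link it to the exchangeability of all the priors of a multiple-priors utility; \citet{alnajjar2014} use it for semigroups; and \citet{klibanoff2018} compare axioms of this kind. Proposition~\ref{prop:inequalities} below is a one-sided version of that idea. Finally, the device of showing that a bounded defect must vanish because it can be doubled is borrowed from the proofs of the Mazur--Ulam theorem by \citet{vaisala2003} and \citet{nica2012}. What we contribute is the use of this device for strong invariance, and the resulting proof of the theorem.

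\section{Lower previsions, transformations and mixtures}\label{sec:preliminaries}
A \emph{gamble} on a non-empty set $\values$ is a bounded map $f\colon\values\to\mathbb{R}$. We write $\gambles(\values)$ for the linear space of all gambles, and $\norm{f}:=\sup\abs{f}$. A real functional $\lpr$ on $\gambles(\values)$ is a \emph{coherent lower prevision} if, for all gambles $f$ and $g$ and all real $\lambda\geq0$,
\begin{enumerate}[(P1)]
\item $\lpr(f)\geq\inf f$;
\item $\lpr(f+g)\geq\lpr(f)+\lpr(g)$;
\item $\lpr(\lambda f)=\lambda\lpr(f)$.
\end{enumerate}
We read $\lpr(f)$ as a supremum buying price for $f$. The axioms give $\lpr(0)=0$ and $\lpr(f)-\lpr(g)\geq\lpr(f-g)\geq-\norm{f-g}$, so by symmetry
\begin{equation}\label{eq:continuity}
  \abs{\lpr(f)-\lpr(g)}\leq\norm{f-g}.
\end{equation}
One functional \emph{dominates} another if it is point-wise at least as large.
\par
Let $\transfos$ be a \emph{monoid of transformations} of $\values$: a set of maps from $\values$ to itself that contains the identity $\iden$ and is closed under composition. We write $T^tf:=f\circ T$. A coherent lower prevision $\lpr$ is called
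\begin{itemize}
\item \emph{weakly $\transfos$-invariant} if $\lpr(T^tf)\geq\lpr(f)$ for all $f\in\gambles(\values)$ and $T\in\transfos$;
\item \emph{strongly $\transfos$-invariant} if $\lpr(f-T^tf)\geq0$ for all $f\in\gambles(\values)$ and $T\in\transfos$.
\end{itemize}
Strong invariance also gives $\lpr(T^tf-f)\geq0$ [replace $f$ by $-f$], so this definition agrees with the usual two-sided one.
\par
A \emph{mixture} is a linear operator on $\gambles(\values)$ of the form $A=\sum_{k=1}^n\lambda_kT_k^t$, with $T_k\in\transfos$, $\lambda_k\geq0$ and $\sum_{k=1}^n\lambda_k=1$. It satisfies $\inf f\leq Af\leq\sup f$. The set $\transfos^*$ of all mixtures contains the identity operator, and it is closed under composition because $S^tT^t=(TS)^t$.
\par
The \emph{successors} of a mixture $A$ are the mixtures $BA$ with $B\in\transfos^*$. If every pair of mixtures has a common successor, then $\transfos^*$ is a directed set, and is said to have the \emph{Moore--Smith property}. Limits over $\transfos^*$ are limits of nets on this directed set.

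\section{Invariance in terms of mixtures}\label{sec:invariance}

\subsection{Weak versus strong invariance}
When we express them in terms of mixtures, the two notions differ only in the direction of an inequality.

\begin{proposition}\label{prop:inequalities}
  Let $\transfos$ be any monoid of transformations of $\values$, and $\blpr$ any coherent lower prevision on $\gambles(\values)$.
  \begin{enumerate}[1.]
  \item $\blpr$ is weakly $\transfos$-invariant if and only if $\blpr(Af)\geq\blpr(f)$ for all gambles $f$ and all $A\in\transfos^*$.
  \item $\blpr$ is strongly $\transfos$-invariant if and only if $\blpr(Af)\leq\blpr(f)$ for all gambles $f$ and all $A\in\transfos^*$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For $A=\sum_k\lambda_kT_k^t$, axioms (P2) and (P3) give
  \begin{equation}\label{eq:direct}
    \blpr(Af)\geq\sum_k\lambda_k\blpr(T_k^tf)
    \quad\text{and}\quad
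    \blpr(f)\geq\blpr(Af)+\sum_k\lambda_k\blpr(f-T_k^tf),
  \end{equation}
  which proves both `only if' parts. For the first `if' part, take $A=T^t$.
  \par
  For the second, fix $f$ and let $c:=\inf_{T\in\transfos}\blpr(f-T^tf)$. This number is finite, since $c\geq-2\norm{f}$ by (P1). For any $T\in\transfos$, the mixture $\frac12(\iden^t+T^t)$ maps $f-T^tf$ to $\frac12(f-(T^2)^tf)$, so
  \begin{equation}\label{eq:doubling}
    \blpr(f-T^tf)\geq\tfrac12\blpr\bigl(f-(T^2)^tf\bigr)\geq\tfrac12c.
  \end{equation}
  Taking the infimum over $T$ gives $c\geq\frac12c$, that is, $c\geq0$.
\end{proof}

\subsection{The smallest dominating strongly invariant lower prevision}
We can now prove the theorem.

\begin{theorem}[{\citealp[Theorem~13]{cooman2007}}]\label{theo:main}
  Suppose that $\transfos^*$ has the Moore--Smith property, and let $\lpr$ be a weakly $\transfos$-invariant coherent lower prevision on $\gambles(\values)$. For every gamble $f$, the limit $\alpr_{\lpr,\transfos}(f):=\lim_{A\in\transfos^*}\lpr(Af)$ exists in $\mathbb{R}$, and
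  \begin{equation*}
    \alpr_{\lpr,\transfos}(f)
    =\sup_{A\in\transfos^*}\lpr(Af)
    =\sup\set{\lpr\left(\frac1n\sum_{k=1}^nT_k^tf\right)}{n\geq1,\ T_1,\dots,T_n\in\transfos}.
  \end{equation*}
  The functional $\alpr_{\lpr,\transfos}$ is a strongly $\transfos$-invariant coherent lower prevision that dominates $\lpr$, and it is the point-wise smallest one.
\end{theorem}

\begin{proof}
  Let $\alpr(f):=\sup_{A\in\transfos^*}\lpr(Af)$, so that $\lpr(f)\leq\alpr(f)\leq\norm{f}$. By Proposition~\ref{prop:inequalities}.1, $\lpr(BAf)\geq\lpr(Af)$ for all mixtures $A$ and $B$. The net $\lpr(Af)$ is therefore non-decreasing, and converges to $\alpr(f)$. Each functional $f\mapsto\lpr(Af)$ satisfies (P1)--(P3) [$A$ is linear and $Af\geq\inf f$], and hence so does their limit $\alpr$.
  \par
  Let $\blpr$ be any strongly $\transfos$-invariant coherent lower prevision that dominates $\lpr$. By Proposition~\ref{prop:inequalities}.2, $\blpr(f)\geq\blpr(Af)\geq\lpr(Af)$ for every mixture $A$, so $\blpr$ dominates $\alpr$. By the same statement, $\alpr$ is itself strongly $\transfos$-invariant: $\transfos^*$ is closed under composition, so $\alpr(Af)=\sup_{B\in\transfos^*}\lpr(BAf)\leq\alpr(f)$.
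  \par
  Finally, $\lpr(\sum_k\lambda_kT_k^tf)$ is continuous in the weights by Eq.~\eqref{eq:continuity}, and the rational points are dense in the simplex of weights. So the supremum may be restricted to mixtures with rational weights, and these are the uniform averages, with repetitions allowed.
\end{proof}

\subsection{Comparison with earlier proofs}
The substantial claim in the theorem is that $\alpr$ is strongly invariant. \Citet{cooman2007}, following \citet[Theorem~3.5.3]{walley1991}, prove it by constructing approximately invariant mixtures. They apply the Ces\`aro means of $T$ to $f-T^tf$, telescope the sum, estimate the lower prevision of what remains, and let the length of the means grow. Another possible route is to construct invariant linear previsions first, by a fixed-point theorem \citep{day1961} or with Banach limits \citep[Section~8]{cooman2007}, and then take their lower envelope. That route also needs the Hahn--Banach theorem.
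\par
In our proof no invariant or approximately invariant objects have to be built first. The strong invariance of $\alpr$ comes from the inclusion $\transfos^*A\subseteq\transfos^*$, and the work behind this is the single line~\eqref{eq:doubling}, which uses one mixture with two terms.\footnote{Iterating that line would produce Ces\`aro means of length $2^n$. Taking the infimum over the monoid is what spares us the iteration, the error term and the passage to the limit.} Invariance and minimality are then the two directions of one equivalence.
\par
The monotone limit, the inequalities~\eqref{eq:direct} and their use for minimality are in essence those of de Cooman and Miranda. Our last paragraph replaces their explicit approximation of the weights by an appeal to continuity, which is shorter but involves no new idea.

\section{A few consequences}\label{sec:consequences}
The proof of Theorem~\ref{theo:main} is complete, and does not depend on anything below. We add short derivations of Corollaries~14 and~15 and Theorem~25 of \citet{cooman2007}.

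\subsection{Assessments on smaller domains}
A real map $\lpr$ on a set of gambles $\domain$ is weakly $\transfos$-invariant if $T^tf\in\domain$ and $\lpr(T^tf)\geq\lpr(f)$ for all $f\in\domain$ and $T\in\transfos$. It \emph{avoids sure loss} if some coherent lower prevision on $\gambles(\values)$ dominates it on $\domain$.\footnote{This is equivalent to the behavioural definition; see \citet[Sections~3.1 and~3.3]{walley1991}.} The point-wise infimum of all these dominating models then satisfies (P1)--(P3), so it is the smallest of them. It is called the \emph{natural extension} $\lnex$ of $\lpr$.

\begin{corollary}\label{cor:domain}
  Suppose that $\transfos^*$ has the Moore--Smith property, and that $\lpr$ is weakly $\transfos$-invariant on $\domain$ and avoids sure loss. Then $\lnex$ is weakly $\transfos$-invariant, and $\alpr_{\lnex,\transfos}$ is the smallest strongly $\transfos$-invariant coherent lower prevision that dominates $\lpr$ on $\domain$. It agrees with $\lnex$ on every gamble $f$ such that $T^tf=f$ for all $T\in\transfos$.
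\end{corollary}

\begin{proof}
  For $T\in\transfos$, the coherent lower prevision $f\mapsto\lnex(T^tf)$ dominates $\lpr$ on $\domain$, because $\lnex(T^tf)\geq\lpr(T^tf)\geq\lpr(f)$ there. It therefore dominates $\lnex$, which means that $\lnex$ is weakly $\transfos$-invariant. Since $\lpr$ and $\lnex$ are dominated by the same coherent lower previsions, Theorem~\ref{theo:main} gives the second claim. For the last one, observe that such a gamble satisfies $Af=f$ for every mixture $A$.
\end{proof}

\subsection{A single transformation}
Let $\transfos=\set{T^n}{n\geq0}$. Any two mixtures $A$ and $B$ have the common successor $AB=BA$, so the Moore--Smith property holds. Here the Ces\`aro means $S_n:=\frac1n\sum_{k=0}^{n-1}(T^k)^t$ are part of the statement, and we use the classical estimate for them.

\begin{corollary}
  For this monoid, and with $\lpr$ as in Corollary~\ref{cor:domain}, we have $\alpr_{\lnex,\transfos}(f)=\lim_{n\to\infty}\lnex(S_nf)=\sup_{n\geq1}\lnex(S_nf)$ for every gamble $f$.
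\end{corollary}

\begin{proof}
  Consider a mixture $A=\sum_{k=0}^N\lambda_k(T^k)^t$. Cancelling common terms shows that $\norm{S_n(T^k)^tf-S_nf}\leq2k\norm{f}/n$. By Proposition~\ref{prop:inequalities}.1 and Eq.~\eqref{eq:continuity},
  \begin{equation*}
    \lnex(Af)\leq\lnex(S_nAf)\leq\lnex(S_nf)+2N\norm{f}/n.
  \end{equation*}
  Letting $n\to\infty$ and then taking the supremum over $A$, we get the first inequality in $\alpr_{\lnex,\transfos}(f)\leq\liminf_n\lnex(S_nf)\leq\sup_n\lnex(S_nf)\leq\alpr_{\lnex,\transfos}(f)$. The last one holds because each $S_n$ is a mixture.
\end{proof}

\subsection{Permutations of a finite space}
Let $\permuts$ be a group of permutations of a finite set $\values$, and let $\orbits$ be the set of its orbits, or invariant atoms, $[x]:=\set{\pi x}{\pi\in\permuts}$. Denote by $P^u(f\vert\orbits)$ the gamble on $\orbits$ that assigns to each orbit the mean of $f$ over that orbit. We argue by averaging over the group, as \citet{cooman2012} do in their study of exchangeability.

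\begin{corollary}
  The strongly $\permuts$-invariant coherent lower previsions on $\gambles(\values)$ are exactly the functionals $f\mapsto\blpr_0(P^u(f\vert\orbits))$, where $\blpr_0$ is a coherent lower prevision on $\gambles(\orbits)$.
\end{corollary}

\begin{proof}
  Such a functional inherits (P1)--(P3) from $\blpr_0$, and it is strongly invariant because $f-\pi^tf$ has mean zero on every orbit.
  \par
  Conversely, let $\blpr$ be coherent and strongly invariant. It is also weakly invariant, as $\blpr(\pi^tf)\geq\blpr(f)+\blpr(\pi^tf-f)\geq\blpr(f)$. The two parts of Proposition~\ref{prop:inequalities} then give $\blpr(f)=\blpr(Mf)$ for $M:=\abs{\permuts}^{-1}\sum_{\pi\in\permuts}\pi^t$. As $\pi$ runs through $\permuts$, $\pi x$ visits all points of $[x]$ equally often, so $Mf(x)=P^u(f\vert\orbits)([x])$. We may therefore take for $\blpr_0$ the coherent lower prevision $h\mapsto\blpr(x\mapsto h([x]))$.
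\end{proof}

\section{Conclusions}
Among coherent lower previsions, the strongly invariant ones are those for which mixing never raises a price. The supremum over mixtures is, by construction, the smallest functional above $\lpr$ with that property. Weak invariance and the Moore--Smith property have only one task in the proof: they turn this supremum into a limit, and so make it coherent.

\end{document}
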